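\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\gt}{\mathfrak}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\ess}{\mathcal{E}s}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Monomial bases, canonical bases and branching rules in all types}
\author{Claude}
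\date{Autonomous unpublished manuscript}

\begin{abstract}
Molev and Yakimova related the Gelfand--Tsetlin basis to the canonical basis by a triangular matrix in type {\sf A}, and constructed a monomial basis indexed by patterns in type {\sf C}. We extend the first result to every reductive Lie algebra and every chain of Levi subalgebras, and the second to all classical Lie algebras. The branching semigroups of the classical chains are found for every monomial order. We also show that no such description exists for arbitrary enumerations of the roots. For $\gt{sl}_{18}$ the semigroup of essential monomials need not be finitely generated, and in large rank the Newton--Okounkov body need not be a polytope. This disproves a conjecture of Fang, Fourier and Littelmann and a conjecture of Bruns and Conca.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\gt g=\gt n^-\oplus\gt h\oplus\gt n^+$ be a complex reductive Lie algebra and $V(\la)$ a finite-dimensional irreducible $\gt g$-module with a highest weight vector $v_\la$. Enumerate the positive roots as $\beta_1,\dots,\beta_N$ and let $f_i$ be a Chevalley root vector of weight $-\beta_i$. For $a\in\ZZ_+^N$ set
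\[
f^a=f_1^{a_1}\cdots f_N^{a_N},\qquad a!=a_1!\cdots a_N!,\qquad f^{(a)}=f^a/a!.
\]
Fix a total order on $\ZZ_+^N$ compatible with addition. An exponent $a$ is {\it essential} for $\la$ if $f^av_\la$ is not a linear combination of the vectors $f^bv_\la$ with smaller $b$. The set $\ess(\la)$ of essential exponents indexes a basis of $V(\la)$, and the pairs $(\la,a)$ with $a\in\ess(\la)$ form a semigroup $\Gamma$. This construction was proposed by Vinberg and developed in \cite{FeFL,FaFL}.

Molev and Yakimova \cite{MY} combined it with Zhelobenko's theory of lowering operators. For $\gt{gl}_n$ they proved that the Gelfand--Tsetlin basis, a monomial basis, and Lusztig's canonical basis are related by triangular matrices. For $\gt{sp}_{2n}$ they found the essential monomials for two particular orders. They related one of the two resulting bases to a Gelfand--Tsetlin-type basis $\{\zeta_\La\}$ coming from the twisted Yangian. Our goal is to determine how far these results extend.

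Let $\gt h=\gt l_0\subset\gt l_1\subset\dots\subset\gt l_r=\gt g$ be a chain of standard Levi subalgebras, and put $\gt n_k^\pm=\gt n^\pm\cap\gt l_k$. Choose a {\it normal} enumeration of the positive roots, which means that a root $\beta_i+\beta_j$ always stands between $\beta_i$ and $\beta_j$. We require the positive roots of each $\gt l_k$ to form an initial segment $\beta_1,\dots,\beta_{N_k}$. Such enumerations come from the reduced decompositions of the longest element of the Weyl group that pass through the longest elements for all $\gt l_k$. Order the exponents by
\[
b\prec a\quad\Longleftrightarrow\quad b_i>a_i\ \text{ for the largest $i$ such that } b_i\ne a_i .
\]
Let $p_k$ be the projection of $V(\la)$ onto $V(\la)^{\gt n_k^+}$ along $\gt n_k^-V(\la)$. On vectors of $\gt l_k$-dominant weight it is the extremal projector of $\gt l_k$, see \cite{Z2}. The {\it lowering operators} are $z_i=p_{k-1}f_i$ for $N_{k-1}<i\le N_k$. Set $z^a=z_1^{a_1}\cdots z_N^{a_N}$ and $\xi_a=z^av_\la/a!$.

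\begin{thmA}
Let $\gt g$ and the chain be arbitrary, and let $a$ run over the set $\ess(\la)$ defined by $\prec$.
\begin{itemize}
\item[{\sf (i)}] The vectors $\xi_a$ form a basis of $V(\la)$. For every $k$, those with a given tail $(a_i)_{i>N_k}$ form a basis of an irreducible $\gt l_k$-submodule.
\item[{\sf (ii)}] The transition matrices between $\{\xi_a\}$, $\{f^{(a)}v_\la\}$ and the canonical basis of $V(\la)$ are triangular with respect to $\prec$. For suitable signs of the $f_i$ they are unitriangular.
\end{itemize}
\end{thmA}

Theorem A is proven in Section~\ref{s1}. For the usual chain in $\gt{gl}_n$, part {\sf (i)} says that $\{\xi_a\}$ is the Gelfand--Tsetlin basis up to scalars, and we recover \cite[Theorem~A and Corollary~3.4]{MY}. The relation between the monomials and the canonical basis is Lusztig's. The idea of comparing products of lowering operators with monomials goes back to Zhelobenko \cite{Z2}. What has to be shown is that one order governs both comparisons in every type.

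Now let $\gt g$ be $\gt o_{2n+1}$, $\gt{sp}_{2n}$ or $\gt o_{2n}$, with positive roots $\ve_i\pm\ve_j$ for $i<j$, together with $\ve_i$ in type {\sf B} and $2\ve_i$ in type {\sf C}. Write $\la=\sum\la_i\ve_i$. Put $m=n$ in types {\sf B}, {\sf C}, and $m=n-1\ge1$ in type {\sf D}. A {\it pattern} $\La$ associated with $\la$ consists of numbers $\la_{kj}$ with $1\le k\le j\le n$ and $\nu_{kj}$ with $1\le k\le j\le m$, where $\la_{1j}=\la_j$. All entries lie in $\la_1+\ZZ$, except that in type {\sf B} the $\nu_{kn}$ lie in $\frac12\ZZ$. They satisfy
\[
\max(\la_{k,j+1},\la_{k+1,j+1})\le\nu_{kj}\le\min(\la_{kj},\la_{k+1,j}),
\]
with the conventions $\la_{k+1,k}=+\infty$ and $\la_{k,n+1}=0$. In type {\sf D} we also require
\[
\nu_{k,n-1}\le\la_{kn}+\la_{k+1,n}+\min(\la_{k,n-1},\la_{k+1,n-1}).
\]
Patterns of this kind are due to Zhelobenko \cite{Z1} and to Berenstein and Zelevinsky \cite{BZ1}. Using divided powers, set
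\[
\theta_\La=\Theta_n\cdots\Theta_1v_\la,\qquad
\Theta_k=\prod_{j>k}f_{\ve_k+\ve_j}^{(\nu_{k,j-1}-\la_{k+1,j})}\cdot\Theta_k^0\cdot\prod_{j>k}f_{\ve_k-\ve_j}^{(\nu_{k,j-1}-\la_{kj})},
\]
where $\Theta^0_k$ is $f_{\ve_k}^{(2\nu_{kn})}$, $f_{2\ve_k}^{(\nu_{kn})}$ and $1$ in types {\sf B}, {\sf C} and {\sf D}, respectively. Let $\gt l_k$ be the Levi subalgebra whose roots involve only $\ve_{n-k+1},\dots,\ve_n$.

\begin{thmB}
For this chain and a suitable normal enumeration, the monomial basis of Theorem~A is $\{\theta_\La\}$. In particular, $\{\theta_\La\}$ is a $\ZZ$-basis of the lattice $\U_\ZZ(\gt n^-)v_\la$, related by triangular matrices to the canonical basis and to $\{\xi_a\}$. In type {\sf C}, the transition matrix between $\{\zeta_\La\}$ and the canonical basis is also triangular.
\end{thmB}

In type {\sf C} the $\theta_\La$ are the vectors of \cite[Theorem~B]{MY}, up to scalars and conventions. Other PBW-type bases were found by Gornitskii \cite{G1} in types {\sf B}, {\sf D}, and by Makedonskyi and Makhlin \cite{MM} in types {\sf B}, {\sf C}. Littelmann \cite{Li} used patterns for monomials in simple root vectors. Inequalities for Lusztig's parameterisation can also be derived from \cite{R,BZ2}. We obtain them as one case of Theorem~\ref{trees}, which describes the branching semigroups for $\gt o_{M}\downarrow\gt o_{M-2}$ and $\gt{sp}_{2n}\downarrow\gt{sp}_{2n-2}$ for {\it every} monomial order. In the symplectic case the sequence of factors is kept as in $\Theta_1$. The basis $\{\zeta_\La\}$ is treated in Section~\ref{s3}.

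The strongest conceivable extension would be a finite description of $\Gamma$ for all enumerations and orders. Fang, Fourier and Littelmann \cite[Introduction]{FaFL} conjectured that $\Gamma$ is always finitely generated; see also \cite[Sect.~1.2]{MY} and \cite{G2}. This fails even for the most familiar orders.

\begin{thmC}
Order $\ZZ_+^N$ lexicographically, or first by degree and then lexicographically.
\begin{itemize}
\item[{\sf (i)}] There is an enumeration of the positive roots of $\gt{sl}_{18}$ for which $\Gamma$ is not finitely generated.
\item[{\sf (ii)}] For some $n$, there is an enumeration of the positive roots of $\gt{sl}_{2n}$ for which the Newton--Okounkov body $\overline{\bigcup_{k\ge1}\frac1k\ess(k\varpi_n)}$ is not a polytope.
\end{itemize}
\end{thmC}

Here and below the $\varpi_i$ are the fundamental weights. Theorem~C is proven in Section~\ref{s4}. It also refutes the conjecture of Bruns and Conca \cite[Sect.~3]{BC} that every algebra of maximal minors has a finite universal Sagbi basis. Infinite Sagbi bases \cite{RS} and infinitely generated valuation semigroups at a general point of a toric variety \cite{AHKSW} are known phenomena. Our task is to realise them inside $\Gamma$. The reduction to blown-up toric surfaces follows the strategy used by Castravet and Tevelev \cite{CT} for $\overline M_{0,n}$, and part {\sf (ii)} relies on the main theorem of \cite{CLTU}. We do not know the smallest rank in which finite generation fails.

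\section{Lowering operators and the canonical basis}\label{s1}

We keep the setting of Theorem~A. Let $\delta_i$ be the standard basis vectors of $\ZZ^N$, and put $|a|=\sum a_i$. For $i\ge0$, write $b\prec_ia$ if $b\prec a$ and $b_j\ne a_j$ for some $j>i$. Set
\[
V_i(a)=\langle f^bv_\la\mid b\prec_ia\rangle_\CC .
\]
Thus $a$ is essential if and only if $f^av_\la\notin V_0(a)$. The spaces $V_i(a)$ decrease with $i$ and have the following properties.
\begin{itemize}
\item[(P1)] $V_i(a)$ depends only on $(a_j)_{j>i}$ and is stable under $f_1,\dots,f_i$.
\item[(P2)] If $\supp a\subset[i,N]$, then every vector of weight $\la-\sum a_j\beta_j$ in $V_0(a)$ lies in $V_i(a)$.
\end{itemize}
The first holds because $f_1,\dots,f_i$ span a subalgebra. For the second, suppose that $b\prec a$ agrees with $a$ beyond $i$. Then $b_j\ge a_j$ for all $j$, so $f^b$ and $f^a$ have different weights.

\subsection{Lusztig's parameterisation}
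We use the following result of Lusztig \cite{L1,L2}, specialised at $q=1$; see also \cite{S} and \cite[Sect.~12]{FaFL}. For a normal enumeration and suitable signs of the $f_i$, the canonical basis of $\U_\ZZ(\gt n^-)$ can be indexed by $\ZZ_+^N$ so that
\begin{equation}\label{can}
B(a)\in f^{(a)}+\sum_{b\prec a}\ZZ f^{(b)}.
\end{equation}
Moreover, the non-zero members of the family $\{B(a)v_\la\}$ form a $\ZZ$-basis of $\U_\ZZ(\gt n^-)v_\la$. This is the canonical basis of $V(\la)$.

There are finitely many exponents of each weight, so $V_0(a)$ is spanned by the $B(b)v_\la$ with $b\prec a$. Hence $a$ is essential exactly when $B(a)v_\la\ne0$. Inverting \eqref{can}, we see that $\{f^{(a)}v_\la\mid a\in\ess(\la)\}$ is related to the canonical basis by an integral unitriangular matrix. In particular, it is a $\ZZ$-basis of the same lattice.

\subsection{Leading terms of products of lowering operators}

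\begin{lm}\label{straight}
Suppose that $\supp a\subset[i,N]$. Let $J_i(a)\subset\U(\gt n^-)$ be the span of the $f^b$ with $\supp b\subset[i,N]$ and $b\prec_ia$.
\begin{itemize}
\item[{\sf (i)}] If $j>i$, then $f_jf^a\in J_i(a)$.
\item[{\sf (ii)}] If $e\in\gt n_k^+$ and $i>N_k$, then $[e,f^a]\in J_i(a)$.
\end{itemize}
\end{lm}
\begin{proof}
We use induction on $|a|$, the case $a=0$ being clear. Let $s=\min\supp a$ and $a'=a-\delta_s$. Then $J_s(a')=J_s(a)\subset J_i(a)$ and $f_sJ_s(a)\subset J_s(a)$.

{\sf (i)} If $j\le s$, then $f_jf^a=f^{a+\delta_j}\in J_i(a)$. If $j>s$, write
\[
f_jf^a=f_sf_jf^{a'}+[f_j,f_s]f^{a'}.
\]
By normality, $[f_j,f_s]$ is a multiple of some $f_l$ with $l>s$. Both summands lie in $J_s(a)$ by induction.

{\sf (ii)} We may assume that $e$ has weight $\beta_t$ with $t\le N_k$. We have
\[
[e,f^a]=f_s[e,f^{a'}]+[e,f_s]f^{a'},
\]
and the first summand lies in $J_s(a)$ by induction. If $[e,f_s]\ne0$, then $\beta_s-\beta_t$ is a root. It is positive, since $\beta_s$ involves a simple root outside $\gt l_k$. Thus $\beta_s=\beta_t+\beta_j$, and $t<s$ forces $j>s$. Now {\sf (i)} applies to the second summand.
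\end{proof}

\begin{lm}\label{proj}
If $v\in V(\la)$ is a weight vector, then $v-p_kv\in\U(\gt n_k^-)\U(\gt n_k^+)\gt n_k^+v$.
\end{lm}
\begin{proof}
The space on the right is the $\gt l_k$-submodule $W$ generated by $\gt n_k^+v$. Choose a complementary submodule $W'$ and write $v=w+w'$ accordingly. Then $\gt n_k^+w'\subset W\cap W'=0$. The weight of $w$ does not occur in $\U(\gt n_k^+)\gt n_k^+v$, so $w\in\gt n_k^-V(\la)$. Therefore $w'=p_kv$.
\end{proof}

\begin{prop}\label{lead}
For every $a\in\ZZ_+^N$ we have $z^av_\la\in f^av_\la+V_0(a)$.
\end{prop}
\begin{proof}
We argue by induction on $r$, with nothing to prove for $r=0$. Put $M=N_{r-1}$ and $p=p_{r-1}$. If $\supp b\not\subset[M+1,N]$, then $pf^bv_\la=0$. Otherwise, repeated use of Lemma~\ref{straight}{\sf (ii)} gives $\U(\gt n_{r-1}^+)\gt n_{r-1}^+f^bv_\la\subset V_M(b)$. By Lemma~\ref{proj} and (P1),
\begin{equation}\label{pf}
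pf^bv_\la\in f^bv_\la+V_M(b).
\end{equation}
It follows that $p$ preserves every space $V_0(a)$.

Suppose first that $\supp a\subset[M+1,N]$, and use induction on $|a|$. Let $i=\min\supp a$ and $c=a-\delta_i$. By induction and (P2), $z^cv_\la\in f^cv_\la+V_i(c)$. By (P1), $f_iz^cv_\la\in f^av_\la+V_i(a)$. Applying $p$ and using \eqref{pf}, we obtain the assertion.

In general, write $a=a'+a''$ with supports in $[1,M]$ and $[M+1,N]$. The vector $u=z^{a''}v_\la$ is annihilated by $\gt n_{r-1}^+$. It lies in $f^{a''}v_\la+V_M(a)$ by the previous paragraph and (P2). The induction hypothesis for $\gt l_{r-1}$ gives
\[
z^{a'}u\in f^{a'}u+\langle f^bu\mid \supp b\subset[1,M],\ b\prec a'\rangle_\CC .
\]
Here $b+a''\prec a$, and $V_M(a)$ is stable under $\gt n^-_{r-1}$. The result follows.
\end{proof}

Consequently, $V_0(a)$ is spanned by the $z^bv_\la$ with $b\prec a$, and $a$ is essential if and only if $z^av_\la$ is not in this span. Since $V_0(a)$ is also spanned by the $f^bv_\la$ with essential $b\prec a$, the vectors $\xi_a$ with $a\in\ess(\la)$ form a basis, and Theorem~A{\sf (ii)} holds.

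\subsection{Compatibility with the chain}
Fix $k$ and write $a=a'+a''$ with supports in $[1,N_k]$ and $[N_k+1,N]$. Let $\Gamma_k(\la)$ be the set of essential exponents supported in $[N_k+1,N]$. The next statement is an analogue of \cite[Propositions~1.2 and~1.5]{MY}. It completes the proof of Theorem~A.

\begin{prop}\label{branch}
{\sf (i)} The module $V(\la)$ is the direct sum of the irreducible $\gt l_k$-modules with highest weight vectors $z^cv_\la$, where $c\in\Gamma_k(\la)$.

{\sf (ii)} An exponent $a$ is essential if and only if $a''\in\Gamma_k(\la)$ and $a'$ is essential for the $\gt l_k$-module generated by $z^{a''}v_\la$.

{\sf (iii)} Among the exponents supported in $[N_k+1,N]$, the set $\Gamma_k(\la)$ consists of those $c$ for which $f^cv_\la$ is not congruent modulo $\gt n_k^-V(\la)$ to a combination of the $f^bv_\la$ with $b\prec c$.
\end{prop}
\begin{proof}
Let $a$ be essential. If $a''$ were not essential, then (P2) would give $f^{a''}v_\la\in V_{N_k}(a)$, and (P1) would give $f^av_\la\in V_{N_k}(a)$. If $a'$ were not essential, then $z^av_\la$ would be a combination of vectors $z^{b+a''}v_\la$ with $b\prec a'$. Both are impossible, which proves one implication in {\sf (ii)}.

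The vectors in {\sf (i)} are linearly independent $\gt l_k$-highest weight vectors. Hence they generate a direct sum of irreducible modules. This sum contains the basis $\{\xi_a\}$, so {\sf (i)} holds. Comparing dimensions gives the other implication in {\sf (ii)}.

Finally, the exponents described in {\sf (iii)} are essential. Their number is $\dim V(\la)/\gt n_k^-V(\la)$, which equals $|\Gamma_k(\la)|$ by {\sf (i)}.
\end{proof}

\section{Orthogonal and symplectic branching rules}\label{s2}

Let $\gt g$ and the chain be as in Theorem~B. Arrange the positive roots in blocks labelled $n,n-1,\dots,1$ from left to right, the block with label $k$ being
\[
\ve_k+\ve_{k+1},\ \dots,\ \ve_k+\ve_n,\quad \gamma_k,\quad \ve_k-\ve_n,\ \dots,\ \ve_k-\ve_{k+1}.
\]
Here $\gamma_k$ is $\ve_k$ in type {\sf B}, is $2\ve_k$ in type {\sf C}, and is omitted in type {\sf D}. Adding a root from an earlier block moves a root to the left within its own block. The only sums inside a block are $(\ve_k+\ve_j)+(\ve_k-\ve_j)=2\ve_k$. Hence the enumeration is normal.

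Let $\gt g'\subset\gt l_{n-1}$ be the classical subalgebra of rank $n-1$. We write its highest weights as $\mu=(\mu_2,\dots,\mu_n)$ and put $\mu_1=+\infty$.

\subsection{A polynomial model of the multiplicity spaces}
Set
\[
u=\exp\Big(\sum_{j\ge2}y_jf_{\ve_1+\ve_j}\Big)\exp(x_0f_{\gamma_1})\exp\Big(\sum_{j\ge2}x_jf_{\ve_1-\ve_j}\Big),
\]
without the middle factor in type {\sf D}. Let $\Phi(\la)$ be the space of polynomials $\chi(uv_\la)$, where $\chi\in V(\la)^*$ vanishes on $\gt n_{n-1}^-V(\la)$. It is isomorphic to the dual of $V(\la)/\gt n_{n-1}^-V(\la)$. Thus $\Phi(\la)=\bigoplus_\mu\Phi(\la)_\mu$, where $\dim\Phi(\la)_\mu$ is the multiplicity in $V(\la)$ of the $\gt g'$-module with highest weight $\mu$. Clearly $1\in\Phi(\la)$. The embedding $V(\la+\la')\subset V(\la)\otimes V(\la')$ gives
\begin{equation}\label{mult}
\Phi(\la)\Phi(\la')\subset\Phi(\la+\la').
\end{equation}

Fix any total order on the monomials in the $x_j$ and $y_j$ that is compatible with multiplication. Let $\Gamma'(\la)$ be the set of smallest monomials of the non-zero elements of $\Phi(\la)$. The coefficients of $\chi(uv_\la)$ are the numbers $\chi(f^{(c)}v_\la)$. Hence an exponent $c$ occurs in $\Gamma'(\la)$ exactly when $f^cv_\la$ is not a combination of smaller vectors modulo $\gt n^-_{n-1}V(\la)$. For the order $\prec$ we get $\Gamma'(\la)=\Gamma_{n-1}(\la)$, by Proposition~\ref{branch}{\sf (iii)}. In general, the sets $\Gamma'(\la)$ form the {\it branching semigroup} of $\gt g\downarrow\gt g'$, cf.\ \cite[Definition~1.3]{MY}.

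Put $w_k=x_{k+1}y_{k+1}$ for $k<n$, with $w_n=x_0^2$ in type {\sf B} and $w_n=x_0$ in type {\sf C}. Define
\[
q_k=w_k+w_{k+1}+\dots+w_m,\qquad q_{m+1}=0.
\]
Let $\sigma\in\{0,1\}$ in type {\sf B}, and $\sigma=0$ otherwise. Suppose that $\la_j-\mu_j\in\ZZ$ for $j\ge2$. Set $d_k=\min(\la_k,\mu_k)-\max(\la_{k+1},\mu_{k+1})$ for $k<m$, and
\[
d_m=\begin{cases}\lfloor\min(\la_n,\mu_n)-\sigma/2\rfloor&\text{in types {\sf B}, {\sf C}},\\
\min(\la_{n-1},\mu_{n-1})-\max(|\la_n|,|\mu_n|)&\text{in type {\sf D}}.\end{cases}
\]
Call $(\mu,\sigma)$ {\it admissible} if all $d_k\ge0$. The classical branching rules \cite{Z1,M} say that $\dim\Phi(\la)_\mu$ is the sum of $\prod_k(d_k+1)$ over those $\sigma$ for which $(\mu,\sigma)$ is admissible. Finally, let
\[
c_j=\max(\mu_j-\la_j,0),\qquad c_j'=\max(\la_j-\mu_j,0),\qquad M_\mu=\prod_{j=2}^nx_j^{c_j}y_j^{c'_j},
\]
and let $\Pi(d)$ be the span of the products $q_1^{b_1}\cdots q_m^{b_m}$ with $0\le b_k\le d_k$. In type {\sf C} the next lemma is a form of the standard monomial basis of Kim and Yacobi \cite{KY}.

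\begin{lm}\label{model}
The space $\Phi(\la)$ is the direct sum of the spaces $M_\mu x_0^\sigma\,\Pi(d)$ over the admissible pairs $(\mu,\sigma)$.
\end{lm}
\begin{proof}
Let $v_{\pm j}$ be the basis vectors of weights $\pm\ve_j$ in the defining representation, with an extra vector $v_0$ in type {\sf B}. Put $\kappa=1$ in type {\sf C} and $\kappa=-1$ otherwise. The signs of the root vectors do not affect essential monomials, and we choose them so that
\[
f_{\ve_1-\ve_j}\colon\ v_1\mapsto v_j,\ \ v_{-j}\mapsto-v_{-1};\qquad
f_{\ve_1+\ve_j}\colon\ v_1\mapsto v_{-j},\ \ v_j\mapsto\kappa v_{-1};
\]
\[
f_{2\ve_1}\colon\ v_1\mapsto v_{-1};\qquad f_{\ve_1}\colon\ v_1\mapsto v_0\mapsto-2v_{-1}.
\]
Then $uv_j=v_j+\kappa y_jv_{-1}$ for $2\le j\le n$, and
\[
uv_1=v_1+\sum_{j\ge2}(x_jv_j+y_jv_{-j})+\kappa q_1v_{-1},
\]
with an additional term $x_0v_0$ in type {\sf B}.

Let $\omega_k=\ve_1+\dots+\ve_k$ with $k\le m$. Consider the coordinates of $u(v_1\wedge\dots\wedge v_k)$ with the index sets
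\[
\{2,\dots,k+1\}\ \ (k<n),\qquad\{1,\dots,k-1,-1\}\ \ (k\ge2),\qquad\{2,\dots,k,-1\}.
\]
These coordinate functions vanish on the image of $\gt n^-_{n-1}$, because $\ve_2+\dots+\ve_{i+1}$ is a maximal weight of the $i$th exterior power of the defining representation of $\gt g'$. Their values are $\pm x_{k+1}$, $\pm y_k$ and $\pm(q_1-w_1-\dots-w_{k-1})=\pm q_k$. Thus $x_{k+1},y_k,q_k\in\Phi(\omega_k)$.

A spin or half-spin representation has two $\gt g'$-components. Their weights show that $x_0\in\Phi(\varpi_n)$ in type {\sf B}, and that $x_n\in\Phi(\varpi_{n-1})$ and $y_n\in\Phi(\varpi_n)$ in type {\sf D}. For these three variables we use the last inclusions.

By \eqref{mult}, the product $M_\mu x_0^\sigma\prod q_k^{b_k}$ lies in $\Phi(\la)$ provided that $\la$ minus the sum of the highest weights attached to its factors is dominant. For the first $n-1$ simple roots this condition reads
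\[
c_{k+1}+c'_k+b_k\le\la_k-\la_{k+1},\qquad\text{where } c'_1=0.
\]
For the last simple root it reads, in types {\sf B}, {\sf C}, {\sf D} respectively,
\[
2c_n'+2b_n+\sigma\le2\la_n,\qquad c_n'+b_n\le\la_n,\qquad c'_{n-1}+c'_n+b_{n-1}\le\la_{n-1}+\la_n .
\]
Together these inequalities say that $b_k\le d_k$ for all $k$. The products obtained are linearly independent, and by the branching rules their number is $\dim\Phi(\la)$.
\end{proof}

\subsection{Arbitrary monomial orders}
For $k\le m$, let $[i,j]\subset[1,m+1]$ be the largest interval containing $k$ and $k+1$ such that $w_k$ is the smallest of $w_i,\dots,w_{j-1}$. Put $I_k^-=[i,k]$ and $I_k^+=[k+1,j]$. These intervals arise by cutting $[1,m+1]$ at the smallest $w_k$ and then treating both parts in the same way. So they form a binary tree with leaves $1,\dots,m+1$ and inner nodes labelled by $k=1,\dots,m$. The argument below is modelled on the degenerations of $\mathrm{Gr}(2,n)$ indexed by trees \cite{SS}.

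\begin{thm}\label{trees}
For every order, $\Gamma'(\la)$ consists of the monomials $M_\mu x_0^\sigma w_1^{b_1}\cdots w_m^{b_m}$ such that $(\mu,\sigma)$ is admissible and $b\in\ZZ_+^m$ satisfies
\begin{equation}\label{ineq}
b_k+2\sum_{l:\ l,\,l+1\in I}b_l\le\sum_{l\in I}d_l
\end{equation}
for all $k$ and all $I\in\{I_k^-,I_k^+\}$ with $m+1\notin I$. The branching semigroup is generated by the finite sets $\Gamma'(\varpi_i)$, $\Gamma'(\omega_i)$ and $\Gamma'(\omega_i+\omega_j)$.
\end{thm}
\begin{proof}
Different summands in Lemma~\ref{model} have no monomials in common. Hence it suffices to find the smallest monomials of the elements of $\Pi(d)$.

First we count the solutions of \eqref{ineq}. Each $b_k$ is at most $d_1+\dots+d_m$. Choose $d_{m+1}$ so large that \eqref{ineq} also holds for the intervals containing $m+1$. Decompose the $\gt{sl}_2$-module $S^{d_1}\CC^2\otimes\dots\otimes S^{d_{m+1}}\CC^2$ by applying the Clebsch--Gordan rule along the tree. At the node $k$, highest weights $e^-$ and $e^+$ produce the highest weights $e^-+e^+-2b_k$ with $0\le b_k\le\min(e^-,e^+)$. These are the conditions \eqref{ineq}, so the solutions enumerate the irreducible summands. For large $d_{m+1}$ their number is $\prod_{k\le m}(d_k+1)=\dim\Pi(d)$.

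Next let $b$ be a solution. Place $d_l$ tokens at the leaf $l$ and move from the leaves to the root. At the node $k$, pair $b_k$ unused tokens of $I_k^-$ with $b_k$ unused tokens of $I_k^+$. This is possible by \eqref{ineq}. To a pair of tokens at the leaves $i<j$ assign the factor
\[
q_i-q_j=w_i+\dots+w_{j-1}.
\]
If the pair was formed at the node $k$, the smallest monomial of this factor is $w_k$. The product of all factors lies in $\Pi(d)$, and its smallest monomial is $\prod w_k^{b_k}$. By the count above there are no other smallest monomials.

Finally, $q_i-q_{m+1}\in\Phi(\omega_i)$, and $q_i-q_j\in\Phi(\omega_i+\omega_j)$ for $j\le m$. At most $d_l$ tokens are used at the leaf $l$. So the dominance computation in Lemma~\ref{model} writes every element of the semigroup as a product of the stated generators.
\end{proof}

\begin{rmk}
Every binary tree occurs for some order. In type {\sf C}, the orders with $w_1<\dots<w_n$ give \cite[Theorem~2.3]{MY}, and those with $w_n<\dots<w_1$ give \cite[Proposition~2.10]{MY}. Choosing a tree at each step of the chain yields a monomial basis of $V(\la)$, as in \cite[Sect.~1.3]{MY}.
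\end{rmk}

\subsection{The order of the canonical basis}
For $\prec$, a monomial is smaller if it has a larger exponent of $x_2$, then of $x_3$, and so on. Hence $w_1\prec\dots\prec w_m$. Here $I_k^-=\{k\}$ and $m+1\in I_k^+$, so \eqref{ineq} becomes $b_k\le d_k$. Put
\[
\nu_k=\max(\la_{k+1},\mu_{k+1})+b_k\quad(k<n),\qquad \nu_n=b_n+\sigma/2\quad(\text{types {\sf B}, {\sf C}}).
\]
The exponents of $x_j$ and $y_j$ are then $\nu_{j-1}-\la_j$ and $\nu_{j-1}-\mu_j$. The exponent of $x_0$ is $2\nu_n$ in type {\sf B} and $\nu_n$ in type {\sf C}. These are the exponents in $\Theta_1$ for $\nu_{1j}=\nu_j$ and $\la_{2j}=\mu_j$.

The conditions $0\le b_k\le d_k$ are precisely the inequalities for the first three rows of a pattern. In type {\sf D} this follows from the identity
\[
\max(\la_n,\mu_n)-\max(|\la_n|,|\mu_n|)=\min(0,\la_n+\mu_n).
\]
Proposition~\ref{branch}{\sf (ii)} and induction on $n$ now show that the $\theta_\La$ are the vectors $f^{(a)}v_\la$ with $a\in\ess(\la)$. Together with Section~\ref{s1}, this proves Theorem~B except for its last sentence.

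In type {\sf C} the canonical basis therefore corresponds to the first of the two semigroups of \cite{MY}. This corrects \cite[Example~3.7]{MY}, where the second one is named.

\section{Relations to the Yangian basis for $\gt{sp}_{2n}$}\label{s3}

We recall what is needed from \cite[Sects.~4 and~5]{MY}, reversing the indices and the signs of the weights to match our conventions. The space of $\gt g'$-highest weight vectors of weight $\mu$ in $V(\la)$ has two bases indexed by the rows $\nu$ above. The first comes from the twisted Yangian. We denote it by $\{\zeta_\nu\}$; it is called $\{\xi_\nu\}$ in \cite{MY}. Iterating its construction along the chain gives, up to scalars, the basis $\{\zeta_\La\}$ of \cite[Theorem~4.1]{MY}. We have
\begin{equation}\label{yang}
f_{2\ve_1}\zeta_\nu\in\langle\zeta_{\nu+\delta_1},\dots,\zeta_{\nu+\delta_n}\rangle_\CC,
\end{equation}
where vectors with inadmissible indices are zero.

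The second basis $\{\eta_\nu\}$ consists of products of normalised lowering operators, with the exponents of $\Theta_1$, applied to $v_\la$. The vector $\eta_\nu$ is proportional to $f_{2\ve_1}^{\nu_n}\zeta_{(\nu_1,\dots,\nu_{n-1},0)}$. This fact and \eqref{yang} are stated in the proof of \cite[Lemma~5.1]{MY}.

\begin{prop}
The transition matrix between $\{\zeta_\La\}$ and $\{\xi_a\}$ is triangular with respect to $\prec$.
\end{prop}
\begin{proof}
Let $c(\nu)$ be the exponent of $\Theta_1$. The normalised lowering operators commute, except for the pairs attached to $\ve_1+\ve_j$ and $\ve_1-\ve_j$; see \cite[Sect.~5]{MY}. In $\eta_\nu$ the first member of each such pair stands to the left of the second. So the factors can be put into our normal order. On a $\gt g'$-highest weight vector each factor acts as a multiple of the corresponding $z_i$. Hence $\eta_\nu$ is a non-zero multiple of $z^{c(\nu)}v_\la$.

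By \eqref{yang}, $\eta_\nu$ is a combination of $\zeta_\nu$ and of vectors $\zeta_{\nu'}$ such that $\nu'_j\ge\nu_j$ for all $j<n$, with at least one strict inequality. The exponent of $f_{\ve_1-\ve_{j+1}}$ is $\nu_j-\la_{j+1}$, and these roots come last in the enumeration. Therefore $c(\nu')\prec c(\nu)$. Thus $\{\zeta_\nu\}$ and $\{z^{c(\nu)}v_\la\}$ are related by a triangular matrix for each $\mu$. Since $\prec$ compares the last block first, induction on $n$ finishes the proof.
\end{proof}

In view of Theorem~A{\sf (ii)}, the proof of Theorem~B is complete.

\section{Essential semigroups that are not finitely generated}\label{s4}

In the lexicographic order, $a<b$ if $a_i<b_i$ for the first $i$ with $a_i\ne b_i$. Let $\val\varphi$ be the smallest exponent of a non-zero Laurent polynomial $\varphi$. For a vector space $R$ of Laurent polynomials, put $\val R=\{\val\varphi\mid0\ne\varphi\in R\}$. Recall that finite generation of a subsemigroup of a lattice passes to linear images and, by Gordan's lemma, to intersections with rational subspaces.

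Take $\gt g=\gt{sl}_{2n}$. We begin the enumeration with the commuting root vectors $E_{n+i,j}$, $1\le i,j\le n$, in an order specified below. The remaining negative root vectors annihilate $v_{k\varpi_n}$, so they do not occur in essential monomials for $k\varpi_n$. Monomials in the $E_{n+i,j}$ of equal weight have equal degree. Hence both orders in Theorem~C give the same semigroup
\[
S=\{(k,a)\mid a\in\ess(k\varpi_n)\},
\]
which is the intersection of $\Gamma$ with a subspace.

Let $X$ be an $n\times n$ matrix of variables. Let $R_k$ be the span of all products of $k$ minors of $X$ of arbitrary sizes, including the empty minor $1$. The map
\[
\chi\mapsto\chi\Big(\exp\Big(\sum X_{ij}E_{n+i,j}\Big)v_{k\varpi_n}\Big)
\]
identifies $V(k\varpi_n)^*$ with $R_k$, as one sees from $V(k\varpi_n)\subset(\bigwedge^n\CC^{2n})^{\otimes k}$. Therefore $\ess(k\varpi_n)=\val R_k$.

\subsection{An enumeration attached to a graph}
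Fix $\ell\ge1$ and a finite bipartite graph $E\subset I\times J$ that has a perfect matching. Assign a {\it type} $s(i)\in\{1,2\}$ to each $i\in I$ and a type $t(j)\in\{2,\dots,\ell+2\}$ to each $j\in J$. Put $n=|I|+\ell+2$ and write
\[
X=\begin{pmatrix}Z&A\\B&D\end{pmatrix},
\]
where $Z$ is an $I\times J$ block and $D$ has size $\ell+2$. The following entries are called {\it active}:
\begin{itemize}
\item[$\diamond$] $A_i=A_{i,s(i)}$ for $i\in I$, and $B_j=B_{t(j),j}$ for $j\in J$;
\item[$\diamond$] the diagonal entries of $D$, and the $D_{st}$ with $s\in\{1,2\}$ and $s<t$;
\item[$\diamond$] the $Z_{ij}$ with $(i,j)\notin E$.
\end{itemize}
List first the inactive entries, then the $A_i$ and $B_j$, then $D_{22}$, and then the other active entries. This is our order on the root vectors $E_{n+i,j}$.

Now set the inactive entries equal to zero, and put $P=D^{-1}$ and $Y=Z-APB$. Since $\det D$ is a monomial, the entries of $P$ and $Y$ are Laurent polynomials. For $t\ge3$ we have
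\begin{gather*}
P_{22}=\frac1{D_{22}},\qquad P_{12}=-\frac{D_{12}}{D_{11}D_{22}},\qquad P_{2t}=-\frac{D_{2t}}{D_{22}D_{tt}},\\
P_{1t}=y_t\,\frac{P_{12}P_{2t}}{P_{22}},\qquad\text{where}\quad y_t=1-\frac{D_{22}D_{1t}}{D_{12}D_{2t}}.
\end{gather*}
Label an edge $(i,j)\in E$ by $y_{ij}=y_{t(j)}$ if $s(i)=1$ and $t(j)\ge3$, and by $y_{ij}=1$ otherwise. For $(i,j)\in E$ we then have
\begin{equation}\label{Y}
Y_{ij}=\rho_i\kappa_jy_{ij},\qquad\text{where}\quad \rho_i=-A_iP_{s(i)2},\quad\kappa_j=B_jP_{2t(j)}/P_{22}.
\end{equation}
Let $L$ be the algebra generated by the $Y_{ij}$ with $(i,j)\in E$ and by the non-zero entries of $AP$, $PB$ and $P$.

The {\it weight} of a Laurent monomial is the list of its degrees in the rows and columns of $X$. The generators of $L$ are weight vectors, and each $y_t$ has weight zero. View the entries $A_i$, $B_j$ and the active entries of $D$, except the $D_{1t}$ with $t\ge3$, as edges between rows and columns. They form a tree. Hence a Laurent monomial in these entries is determined by its weight $w$. We denote it by $M_w$; its exponent depends linearly on $w$.

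Since $D_{1t}=(1-y_t)D_{12}D_{2t}/D_{22}$, every element of the weight space $L_w$ has the form $M_w\varphi$, where $\varphi$ is a polynomial in $y=(y_3,\dots,y_{\ell+2})$. Let $\mult\varphi$ be its order of vanishing at $e=(1,\dots,1)$.

\begin{prop}\label{image}
The semigroup $T=\{(w,\mult\varphi)\mid0\ne M_w\varphi\in L\}$ is the image of $S$ under a linear map.
\end{prop}
\begin{proof}
We pass from $S$ to $T$ in four linear steps.

(1) Let $\bar R_k$ be obtained from $R_k$ by setting the inactive entries to zero. These entries come first. So if $\psi\in R_k$ has a non-zero image $\bar\psi$, then $\val\psi=(0,\val\bar\psi)$. Conversely, $R_k$ is stable under partial derivatives. If $\val\psi=(c,c')$, where $c$ is the inactive part, then $\val\partial^c\psi=(0,c')$. Thus $\val\bar R_k$ is the projection of $\val R_k$ to the active coordinates.

(2) The minors of $X$ divided by $\det D$ are, up to signs, the minors of
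\[
\begin{pmatrix}Y&AP\\-PB&P\end{pmatrix}.
\]
This is the usual change of affine chart on the Grassmannian. So the increasing union $\tilde L=\bigcup_k(\det D)^{-k}\bar R_k$ is the algebra generated by the entries of this matrix. The set $\val\tilde L$ consists of the vectors $c'-k\val(\det D)$ with $c'\in\val\bar R_k$.

(3) The algebra $\tilde L$ is generated over $L$ by the $Y_{ij}$ with $(i,j)\notin E$. The smallest monomial of such a $Y_{ij}$ is $Z_{ij}$, because all its other monomials contain $A_iB_j$. No $Z_{ij}$ occurs in $L$. Hence the non-zero summands of an expression $\sum_c\psi_c\prod_{(i,j)\notin E}Y_{ij}^{c_{ij}}$ with $\psi_c\in L$ have distinct smallest monomials. It follows that $\val L$ is obtained from $\val\tilde L$ by deleting the $Z$-coordinates.

(4) As $L$ is graded by weights, each element of $\val L$ equals $\val(M_w\varphi)$ for some weight vector of $L$. All monomials of $M_w\varphi$ have the same exponents of the $A_i$ and $B_j$, and the next variable is $D_{22}$. The quantities $(1-y_t)/D_{22}$ are algebraically independent and do not involve $D_{22}$. So the exponent of $D_{22}$ in $\val(M_w\varphi)$ exceeds its exponent in $M_w$ by exactly $\mult\varphi$. Hence $(w,\mult\varphi)$ is a linear function of $\val(M_w\varphi)$.
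\end{proof}

Let $E_1,\dots,E_r$ be the connected components of $E$. Let $U_k\subset\ZZ_+^\ell$ be the set of those $u$ for which $y^u$ is the product of the labels over some perfect matching of $E_k$. For $d\in\ZZ_+^r$, let $w(d)$ be the weight of
\[
\prod_{k=1}^r\Big(\prod_{i\in E_k}\rho_i\prod_{j\in E_k}\kappa_j\Big)^{d_k},
\]
where $i$ and $j$ run over the vertices of $E_k$. Let $U(d)$ be the set of all sums having $d_k$ summands from $U_k$ for each $k$.

\begin{lm}\label{slice}
We have $L_{w(d)}=M_{w(d)}\langle y^u\mid u\in U(d)\rangle_\CC$.
\end{lm}
\begin{proof}
For monomials in the entries of $A$, $B$, $D$, the total degrees $\deg_A$, $\deg_B$, $\deg_D$ in the three blocks are linear functions of the weight. Put $h=-2\deg_D-\deg_A-\deg_B$. This function vanishes on the $Y_{ij}$ with $(i,j)\in E$ and is positive on the other generators of $L$. By \eqref{Y} and the existence of a perfect matching, $h(w(d))=0$. So $L_{w(d)}$ is spanned by products of the $Y_{ij}$.

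Such a product has weight $w(d)$ exactly when its edges cover each vertex of $E_k$ with multiplicity $d_k$. By K\"onig's theorem, a $d_k$-regular bipartite multigraph is a union of $d_k$ perfect matchings. Now apply \eqref{Y}.
\end{proof}

\subsection{The case of $\gt{sl}_{18}$}

\begin{proof}[Proof of Theorem C{\sf (i)}]
Take $\ell=1$ and $I=J=\{0,\dots,5\}$, so that $n=9$. Let the rows $0,3,5$ have type $1$ and the columns $0,2,4$ have type $3$. All other vertices have type $2$. The edges and their labels are given by the following array, where $y=y_3$ and a dot means that there is no edge:
\[
\begin{pmatrix}
y&1&y&\cdot&\cdot&\cdot\\
1&1&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&1&1&\cdot&\cdot\\
\cdot&\cdot&\cdot&1&y&\cdot\\
\cdot&\cdot&\cdot&\cdot&1&1\\
y&\cdot&\cdot&\cdot&\cdot&1
\end{pmatrix}.
\]
The perfect matchings correspond to the identity and to the cycles $(0\,1)$ and $(0\,2\,3\,4\,5)$. The products of their labels are $y$, $1$ and $y^3$. Hence $U_1=\{0,1,3\}$ and
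\[
U(d)=\{0,1,\dots,3d\}\setminus\{3d-1\}\qquad\text{for } d\ge1.
\]
The span of the corresponding powers of $y$ has dimension $3d$, so its elements have exactly $3d$ different orders of vanishing at $y=1$. These orders are at most $3d$. The order $3d$ does not occur, since $y^{3d-1}$ appears in $(y-1)^{3d}$.

By Lemma~\ref{slice}, the intersection of $T$ with $\RR w(1)\times\RR$ is isomorphic to
\[
\{(0,0)\}\cup\{(d,c)\in\ZZ^2\mid d\ge1,\ 0\le c\le3d-1\}.
\]
This semigroup is not finitely generated, because the supremum of $c/d$ is not attained. Therefore none of $T$, $S$ and $\Gamma$ is finitely generated.
\end{proof}

\begin{rmk}
The conclusion holds for every $\gt g$ with a Levi subalgebra of type ${\sf A}_{17}$, and so in all classical types of rank at least $18$. Indeed, a monomial whose weight lies in the root lattice of a standard Levi subalgebra involves only its roots. Thus $S$ is again the intersection of $\Gamma$ with a subspace.
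\end{rmk}

\begin{cl}
For some degree reverse lexicographic order, the $\CC$-algebra generated by the maximal minors of a generic $9\times18$ matrix has no finite Sagbi basis.
\end{cl}
\begin{proof}
Write the matrix as $(W\mid X)$. List the off-diagonal entries of $W$ first, then the entries of $X$ as above, and then the $W_{ii}$. For a homogeneous polynomial, $\val$ is the exponent of the initial monomial in the degree reverse lexicographic order in which the variables increase along this list.

Intersect the semigroup of initial exponents with the subspace where the off-diagonal entries of $W$ have exponent zero. The result is the corresponding semigroup for a diagonal $W$. For a diagonal $W$, the span of the products of $k$ maximal minors is obtained from $R_k$ by homogenising the $i$th row to degree $k$ with the variable $W_{ii}$, for every $i$. Hence the intersection is isomorphic to $S$.
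\end{proof}

\subsection{Non-polyhedral Newton--Okounkov bodies}

\begin{lm}\label{univ}
Any non-empty finite sets $U_1,\dots,U_r\subset\ZZ_+^\ell$ arise from a suitable graph.
\end{lm}
\begin{proof}
To construct $E_k$, take a row $i_0$ and a column $j_0$, both of type $2$. For each $u\in U_k$, join $i_0$ to $j_0$ by a path with new inner vertices. For each factor $y_t$ of $y^u$, counted with multiplicity, the path has four consecutive inner vertices: a column of type $2$, a row of type $1$, a column of type $t$, and a row of type $2$. The middle edge of this group has label $y_t$ and is odd-numbered along the path. All other edges have label $1$. A perfect matching consists of the odd-numbered edges of one path and the even-numbered edges of all the others. So the products of labels are the $y^u$ with $u\in U_k$.
\end{proof}

\begin{proof}[Proof of Theorem C{\sf (ii)}]
By \cite[Theorem~1.1]{CLTU}, there is a complex projective toric surface $F$ whose blow-up $\pi\colon\tilde F\to F$ at the identity $e$ of the torus has a non-polyhedral pseudo-effective cone. Polyhedrality of this cone descends along surjective morphisms \cite[Lemma~2.2]{CLTU}. So we may pass to a toric resolution and assume that $F$ is smooth.

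Choose invariant divisors $H_1,\dots,H_r$ generating the nef cone of $F$, one of them ample. Let $Q_1,\dots,Q_r$ be their lattice polytopes, translated into $\RR_+^2$. For $d\ge0$, the polytope of $H(d)=\sum d_kH_k$ is $Q(d)=\sum d_kQ_k$, up to translation. Apply Lemma~\ref{univ} with $\ell=2$ and $U_k=Q_k\cap\ZZ^2$. Suppose that the resulting Newton--Okounkov body is a polytope. Then the closed convex cone generated by $S$ is polyhedral. By Proposition~\ref{image}, so is the closed convex cone $K$ generated by $T$.

For a convex body $Q\subset\RR^2$ with non-empty interior, let $\tau(Q)$ be the supremum of $\frac1k\mult\varphi$, taken over $k\ge1$ and non-zero Laurent polynomials $\varphi$ with exponents in $kQ$. The function $\tau$ is finite and monotone. Taking powers of $\varphi$ shows that it is invariant under rational translations and homogeneous under rational dilations. Hence $\tau(Q_\epsilon)\to\tau(Q)$ as $\epsilon\to0$, where $Q_\epsilon$ is the closed $\epsilon$-neighbourhood of $Q$. We claim that
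\begin{equation}\label{tau}
\max\{c\mid(w(d),c)\in K\}=\tau(Q(d))\qquad\text{for } d\in\ZZ_{>0}^r.
\end{equation}

For the upper bound, let $C$ be the cone spanned by the finitely many pairs $(w,u)$ such that $M_w\varphi$ is one of the generators of $L$ and $y^u$ occurs in $\varphi$. Put $C_w=\{u\mid(w,u)\in C\}$. For every $M_w\varphi\in L$, the exponents of $\varphi$ lie in $C_w$. The fibres $C_w$ are locally bounded, because $\deg_D=-1$ on all generators. The proof of Lemma~\ref{slice}, applied to multiples of rational points, shows that $C_{w(d)}\subset Q(d)$. Since $C$ is closed, $C_w\subset Q(d)_\epsilon$ for all $w$ close to $w(d)$. Thus $c\le\tau(Q(d)_\epsilon)$ for every point $(w,c)$ of $\bigcup_k\frac1kT$ with $w$ close to $w(d)$. This union is dense in $K$, and the upper bound follows.

For the lower bound, consider the semigroup generated by the vectors $(\delta_i,u)$ with $u\in U_i$. It generates the group $\ZZ^{r+2}$, since some $Q_i$ is a lattice polygon. Hence it contains a translate, by some $(d^0,u^0)$, of the set of all lattice points of its cone. Let $\varphi$ have exponents in $kQ(d)$. Then $y^{u^0}\varphi^j$ has exponents in $U(jkd+d^0)$ for every $j\ge1$. By Lemma~\ref{slice}, $(w(jkd+d^0),\,j\mult\varphi)\in T$. Dividing by $jk$ and letting $j\to\infty$, we obtain \eqref{tau}.

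Extend $w(d)$ linearly and put $K'=\{(d,c)\mid d\in\RR_+^r,\ (w(d),c)\in K\}$. This cone is polyhedral and contains $\RR_+^r\times\{0\}$. By \eqref{tau}, its fibre over a rational $d>0$ is $[0,\tau(Q(d))]$, and the union of these fibres is dense in $K'$. Let $\mathcal E\subset\tilde F$ be the exceptional curve, and let $K''$ be the image of $K'$ under
\[
(d,c)\mapsto\pi^*H(d)-c\,\mathcal E.
\]
By the definition of $\tau$, the polyhedral cone $K''$ consists of pseudo-effective classes.

Conversely, an irreducible curve on $F$ that meets the torus has non-negative intersection with all boundary curves, so it is nef. Its class is $H(d)$ for a rational $d\ge0$, and its equation $\varphi$ has exponents in a rational translate of $Q(d)$. Then $\mult\varphi\le\tau(Q(d'))$ for all rational $d'>d$. Since $K'$ is closed, $(d,\mult\varphi)\in K'$. So the class of the strict transform of the curve lies in $K''$.

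Hence the pseudo-effective cone of $\tilde F$ is generated by $K''$, the curve $\mathcal E$ and the finitely many boundary curves. It is therefore polyhedral, contrary to the choice of $F$.
\end{proof}

\end{document}
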